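\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Heisenberg-limited estimation of a two-qubit coupling\\ under spontaneous emission with single-qubit hybrid control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of the ZZ coupling $g$ between two qubits that decay at rate $\gamma$. We first construct a hybrid control scheme that uses only single-qubit operations and detects the emitted photons behind a beam splitter. With perfect detection and $M$ echo pulses, its Fisher information after time $T$ is the noiseless maximum $4T^2$ up to a relative error $O(M^{-2})$. We then determine the optimal precision, up to numerical factors, when these conditions are relaxed. At detection efficiency $\eta<1$, no protocol without quantum memory exceeds $32T/[(1-\eta)\gamma]$, and the same scheme attains this order. Without the beam splitter, single-qubit control is limited to order $(\gamma+|g|)T/\gamma^2$ even with perfect detectors, and this order is also attained. Finally, we give a recovery protocol whose Bayesian mean square error has Heisenberg scaling.
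\end{abstract}

\maketitle

\section{Introduction}

Quantum parameter estimation asks how accurately a parameter of a quantum evolution can be inferred in a given time $T$. Without noise, the quantum Fisher information (QFI) can grow as $T^2$, which is the Heisenberg limit (HL). Markovian noise usually reduces this growth to a linear one. Control can sometimes undo the loss, so it matters which control resources are really needed.

The coupling between two qubits is a basic test case. Tian, Lu, Kuang and Dong~\cite{Tian} considered a ZZ coupling under spontaneous emission. They combined single-qubit feedback, triggered by quantum jumps, with numerically optimized single-qubit Hamiltonians. For $\gamma=0.05$ and $T=80$ they reported a QFI of $6.24$ times the peak value of free evolution. The optimal precision and its growth with $T$ were left open.

Stronger resources are known to restore the HL. The ZZ operator lies outside the Lindblad span of the noise, so error correction with noiseless ancillas suffices~\cite{Zhou18,DD17}. Ancillas can be removed for special noise~\cite{Layden} or with many probes~\cite{ZMJ}, but neither result covers two decaying qubits. With perfect photodetection one can use detected-jump codes~\cite{Alber,AWM,KL,Gefen}. In particular, the ZZ operator acts logically on the two-qubit code of Ahn, Wiseman and Milburn~\cite{AWM}, which therefore yields the noiseless QFI. However, that code needs an entangling gate after every click. Known protection schemes with local recovery need a third level~\cite{Masc} or an additional monitored reservoir~\cite{CS}.

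The closest work on the control side is that of Lewalle, Elouard and Jordan~\cite{LEJ}. They mix the fluorescence of two qubits on a beam splitter, flip one qubit after each click, and flip both between clicks. This preserves a Bell state, which is a ZZ eigenstate and by itself carries no information about $g$. We use their detection layout and their two kinds of pulses. Echo pulses against the no-click evolution also appear in Ref.~\cite{KL}, and beam-splitter detection is used for ancilla-assisted sensing in Ref.~\cite{Gefen}.

This paper shows that, with a suitable feedback rule, the same layout protects a whole logical qubit on which the coupling acts at full strength. The noiseless QFI is then reached with no ancilla, no entangling gate and no prior knowledge of $g$ in the pulses (Theorem~\ref{t1}). At the operating point of Ref.~\cite{Tian}, the scheme comes within $0.07\%$ of the absolute maximum. We also prove that both perfect detection and photon interference are needed, and we find the optimal QFI up to numerical factors when either is missing (Theorems~\ref{t2} and~\ref{t3}). To our knowledge these three results are new. All of them are analytic.

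Section~\ref{s2} fixes the figure of merit and the model. Section~\ref{s3} contains the control schemes and the matching upper bounds. Section~\ref{s4} treats parameter recovery, and Section~\ref{s5} concludes.

\section{Background on Quantum Parameter Estimation}\label{s2}

\subsection{Fisher information}

The variance of an unbiased estimator based on $n$ runs is at least $1/(n\F)$, where $\F$ is the QFI~\cite{BC}. With $\rho'=\partial_g\rho$, we use the variational form
\begin{equation}\label{var}
\F=\sup_{A=A^\dagger}\left[2\Tr(\rho'A)-\Tr(\rho A^2)\right].
\end{equation}
The supremum is attained at the symmetric logarithmic derivative. The QFI cannot increase under $g$-independent operations, and it adds over independent runs. Applied to unnormalized states, Eq.~\eqref{var} also adds over the values of a classical record. A measurement with outcome $y=\pm1$ has classical Fisher information at least $(\partial_g\langle y\rangle)^2$, so
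\begin{equation}\label{slope}
\F\ge(\partial_g\langle y\rangle)^2 .
\end{equation}

\subsection{Physical model}

Let $\ket0$ and $\ket1$ be the ground and excited states, and let $X_k,Y_k,Z_k$ be the Pauli operators of qubit $k$. Put $\sigma_k=\ket0\!\bra1_k$, $n_k=\sigma_k^\dagger\sigma_k$ and $G=Z_1Z_2$. We cancel the known local frequencies by local control. The model of Ref.~\cite{Tian} then reads
\begin{equation}\label{model}
\dot\rho=-ig[G,\rho]+\gamma\sum_{k=1,2}\mathcal D[\sigma_k]\rho ,
\end{equation}
where $\mathcal D[\sigma]\rho=\sigma\rho\sigma^\dagger-\frac12\{\sigma^\dagger\sigma,\rho\}$. We call $\ket{00},\ket{11}$ even ($G=1$) and $\ket{01},\ket{10}$ odd ($G=-1$).

A fraction $\eta$ of the emitted light is detected, and
\begin{equation}
\kappa=(1-\eta)\gamma
\end{equation}
is the undetected decay rate. In \emph{separate detection}, each qubit has its own counter and the jump operators are $\sigma_1,\sigma_2$. In \emph{joint detection}, two indistinguishable output fields first meet on a balanced beam splitter, and the jump operators are
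\begin{equation}
J_\pm=(\sigma_1\pm\sigma_2)/\sqrt2 .
\end{equation}
Both arrangements give the same unconditional equation~\eqref{model}. We treat pulses as instantaneous, as Ref.~\cite{Tian} does for its feedback.

A protocol has unlimited classical memory, but no quantum memory besides the two qubits. It may apply instruments (measurements with feedback) that depend on its record. The initial state and final measurement are arbitrary. We consider three suprema of the QFI, record included, at total time $T$:
\begin{itemize}
\item $\F_{\rm all}$ allows any two-qubit instruments and any immediate measurement of the detected light.
\item $\F_{\rm joint}$ allows joint detection and local instruments, meaning that all Kraus operators are tensor products.
\item $\F_{\rm sep}$ allows separate detection and local instruments.
\end{itemize}
The schemes of Ref.~\cite{Tian} are bounded by $\F_{\rm sep}$ at $\eta=1$, since they only discard part of the record.

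As usual~\cite{DD17,Zhou18}, continuous control and monitoring are limits of protocols with finitely many time slices. Equation~\eqref{var} is lower semicontinuous, so upper bounds pass to such limits.

Keeping every outcome and emitted photon turns a protocol of duration $t$ into an isometry $\mathcal V_g$. Since $\|G\|=1$, Duhamel's formula gives
\begin{equation}\label{duh}
\|\partial_g\mathcal V_g\|\le t .
\end{equation}
Hence no protocol, even with ancillas, exceeds $\F=4T^2$.

\section{Optimal Estimation Precision}\label{s3}

\subsection{Without control}

For comparison we bound the free evolution of the probe $\ket{++}$ used in Ref.~\cite{Tian}. Revealing the record of perfect separate detection can only increase the QFI. For each record, the state has two orthogonal parts that started even and odd, with weights $p_e$ and $p_o$. Their relative phase has derivative at most $2t$ in modulus. Thus $\F\le16t^2\sum p_ep_o/(p_e+p_o)$, and by concavity we may merge records.

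Put $x=e^{-\gamma t}$. The weights $(p_e,p_o)$ are $(\frac{1+x^2}4,\frac x2)$ for no click and $(\frac{x(1-x)}2,\frac{1-x}2)$ for one click. For two clicks, $p_o=0$. Therefore
\begin{equation}\label{free}
\F\le\frac{16t^2x}{(1+x)^2}=4t^2\sech^2\frac{\gamma t}2\le\frac{7.04}{\gamma^2}.
\end{equation}
This bound is crude, but it suffices below.

\subsection{Hybrid control with joint detection}

Divide $[0,T]$ into $M$ intervals of length $\tau=T/M$. Set $(p,q)=(1,2)$ in the first, third, \dots\ intervals and $(p,q)=(2,1)$ in the others. Let $\ket o$ be the state with only qubit $q$ excited, and $\ket{\bar o}$ the state with only qubit $p$ excited. The codewords are
\begin{equation}
\ket\Phi=(\ket{00}+\ket{11})/\sqrt2\quad\text{and}\quad\ket o .
\end{equation}
They have $G=1$ and $G=-1$, respectively. The scheme has three parts.

\emph{Hamiltonian control.} Apply $X_1X_2$ at the end of every interval.

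\emph{Markovian feedback.} A click in port $+$ triggers $U_+=X_q$. A click in port $-$ triggers $U_-=Z_qX_q=iY_q$.

\emph{Readout.} After the last pulse, use the labels of interval $M+1$ and apply $e^{i\theta(n_q-n_p)}$. Measure $X_p$, with result $s=\pm1$. Then measure $(X_q-sZ_q)/\sqrt2$, with result $y=\pm1$.

To see why the feedback works, take $q=2$. Then $J_\pm\ket{11}=(\ket{01}\pm\ket{10})/\sqrt2$, $J_\pm\ket{01}=\pm\ket{00}/\sqrt2$ and $J_\pm\ket{10}=\ket{00}/\sqrt2$. It follows that
\begin{equation}\label{W}
U_\pm J_\pm=\ket\Phi\!\bra{11}+\frac1{\sqrt2}\ket o\big(\bra o\pm\bra{\bar o}\big).
\end{equation}
Exchanging the qubits gives the same formula for $q=1$, up to an overall sign. On the code, Eq.~\eqref{W} is $1/\sqrt2$ times the identity. The click itself restores the entanglement of $\ket\Phi$, and one Pauli gate completes the recovery.

The unconditional state obeys
\begin{align}
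\dot\rho={}&-ig[G,\rho]+\eta\gamma\sum_\pm\mathcal D[U_\pm J_\pm]\rho\nonumber\\
&+\kappa\sum_k\mathcal D[\sigma_k]\rho .
\end{align}
Define the four coherences
\begin{align*}
a&=\braket{00|\rho|o},& b&=\braket{11|\rho|o},\\
c&=\braket{\bar o|\rho|00},& d&=\braket{\bar o|\rho|11}.
\end{align*}
By Eq.~\eqref{W}, the terms containing $\ket{\bar o}$ cancel between the two ports, and we obtain the closed system
\begin{equation}\label{sys}
\begin{aligned}
\dot a&=-(2ig+\gamma/2)a+\eta\gamma b+\kappa d,\\
\dot b&=-(2ig+3\gamma/2)b+\eta\gamma b,\\
\dot c&=(2ig-\gamma/2)c+\kappa b,\\
\dot d&=(2ig-3\gamma/2)d .
\end{aligned}
\end{equation}
Each echo pulse exchanges $a\leftrightarrow b$ and $c\leftrightarrow d$.

The readout rotation multiplies all four coherences by $e^{-i\theta}$. The mean of $y$ is then the mean of $(X_q-X_pZ_q)/\sqrt2$, so
\begin{equation}\label{read}
\langle y\rangle=\mathrm{Re}\,(e^{-i\theta}C),\qquad C=\sqrt2\,(a+b-c+d).
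\end{equation}
Choosing $\theta=\arg\partial_gC$ in Eq.~\eqref{slope} gives $\F\ge|\partial_gC|^2$.

\subsubsection{Perfect detection $(\eta=1)$}

\begin{theorem}\label{t1}
Let $\eta=1$, $u=\gamma T/M$ and $\beta=\arsinh(u/2)$. For the probe $(\ket\Phi+\ket{01})/\sqrt2$ and every $g$, the scheme gives $\langle y\rangle=V\cos(2gT+\theta)$, where
\begin{align}
V=\frac{e^{-\gamma T/2}}2\Big[&(1+\sech\beta)e^{M\beta}\nonumber\\
&+(-1)^M(1-\sech\beta)e^{-M\beta}\Big].\label{V}
\end{align}
The same signal can be obtained from the product probe $\ket{++}$, using single-qubit operations and one more bit of classical memory. In both cases
\begin{equation}\label{main}
\F\ge4T^2V^2\ge4T^2\,\frac{\exp[-(\gamma T)^3/(24M^2)]}{1+(\gamma T)^2/(4M^2)} .
\end{equation}
In particular, $\F_{\rm joint}=4T^2$.
\end{theorem}

\begin{proof}
Initially $a=b=1/(2\sqrt2)$ and $c=d=0$. Since $\kappa=0$, both $c$ and $d$ remain zero. By Eq.~\eqref{sys}, one interval and its pulse act as
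\[
(a,b)\mapsto e^{-2ig\tau-u/2}\,(b,\;a+ub).
\]
After $n$ intervals, $C=e^{-n(2ig\tau+u/2)}S_n$, where
\[
S_0=1,\quad S_1=1+u/2,\quad S_{n+1}=uS_n+S_{n-1}.
\]
The characteristic roots are $e^\beta$ and $-e^{-\beta}$, which gives Eq.~\eqref{V}. It follows that $V\ge e^{-M(u/2-\beta)}\sech\beta$. Now $\sech^2\beta=(1+u^2/4)^{-1}$ and $u/2-\beta\le u^3/48$, which proves Eq.~\eqref{main}.

For the product probe, write $\ket{++}=(\ket\Phi+\ket\Psi)/\sqrt2$ with $\ket\Psi=(\ket{01}+\ket{10})/\sqrt2$. Until the first click, shift one optical phase so that the jump operators are $(\sigma_1\pm i\sigma_2)/\sqrt2$. Equivalently, work in a frame with qubit 2 rotated by $\pi/2$ about $z$.

During this stage the unnormalized state is $z_0\ket{00}+z_1\ket{11}+z_2\ket\Psi$. Its coefficients are the same as in the original scheme, with $\ket\Psi$ in place of $\ket o$. The first click produces
\[
\frac{z_1(\ket{01}\pm i\ket{10})+z_2e^{\pm i\pi/4}\ket{00}}{\sqrt2}.
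\]
This differs from the corresponding state of the original scheme only by known phases on $\ket{00},\ket{01},\ket{10}$. Local $z$ rotations remove them, and from then on the two schemes coincide.

If no click ever occurs, measure $Z_2$ and then qubit 1, so as to measure
\begin{equation}\label{Op}
O_\theta=\cos\theta\,X_1-\sin\theta\,Y_1Z_2 .
\end{equation}
This observable reverses parity and maps $\ket\Psi$ to $e^{i\theta}\ket\Phi$. The original readout observable reverses parity and maps $\ket o$ to $e^{i\theta}\ket\Phi$. The two means therefore agree.
\end{proof}

Table~\ref{tab} evaluates Eq.~\eqref{main} at the operating point of Ref.~\cite{Tian}. On the grid of $M=100$ segments used there, $\F>25582$, while the absolute maximum is $25600$. Even against the crude bound~\eqref{free}, this is more than $9$ times the free-evolution peak, compared with $6.24$. At long times, $M$ of order $(\gamma T)^{3/2}$ keeps any fixed fraction of the maximum.

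\begin{table}
\caption{\label{tab}The lower bound~\eqref{main}, rounded down, for $\gamma=0.05$, $T=80$ and any $g$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M$&4&10&20&100\\ \hline
$\F/4T^2$&0.677&0.936&0.983&0.9993
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Imperfect detection $(\eta<1)$}

With noiseless ancillas, the HL survives at every efficiency~\cite{Zhou18}. Without them it is lost as soon as $\eta<1$, and entangling gates improve on our scheme by at most a constant factor.

\begin{theorem}\label{t2}
For $\kappa>0$ and all $g,T$,
\begin{equation}
\min\Big\{T^2,\frac T{4\kappa}\Big\}\le\F_{\rm joint}\le\F_{\rm all}\le\min\Big\{4T^2,\frac{32T}\kappa\Big\}.
\end{equation}
The lower bound uses only product probes and local readout.
\end{theorem}

The upper bound starts from the information-flow identity of Wan and Lasenby~\cite{WL}. Bounding classical feedback by the largest QFI gain of the probe alone is the approach of Ref.~\cite{SN}; see Ref.~\cite{Zhou24} for related single-qubit limits. The new step is the next inequality, which uses the absence of an ancilla.

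\begin{lemma}\label{lem}
Every Hermitian operator $A$ on the two qubits satisfies
\begin{equation}\label{opineq}
2i[G,A]-\kappa\sum_k[\sigma_k,A]^\dagger[\sigma_k,A]\le\frac{32}\kappa\,I .
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit vector $\psi$. Put $R^2=\sum_k\|[\sigma_k,A]\psi\|^2$ and $Q=i[A,\ket\psi\!\bra\psi]$. Then $\Tr(QO)=\braket{\psi|i[O,A]|\psi}$ for every $O$.

The matrix $Q$ is Hermitian, traceless and of rank at most two. It therefore has at most one positive and one negative eigenvalue, and cannot be definite on the two-dimensional odd subspace. Choose an orthonormal basis $\mu,\nu$ of that subspace with $\braket{\mu|Q|\mu}=0$. Since $G=I-2\ket\mu\!\bra\mu-2\ket\nu\!\bra\nu$,
\[
\Tr(QG)=-2\braket{\nu|Q|\nu}.
\]

For $v=\mu,\nu$, define $J_v=\braket{v|10}\sigma_1+\braket{v|01}\sigma_2$. These two operators are a unitary mixture of $\sigma_1,\sigma_2$, and $J_v^\dagger J_v=\ket v\!\bra v+\ket{11}\!\bra{11}$. Hence
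\[
\Tr(QG)=-2\Tr[Q(J_\nu^\dagger J_\nu-J_\mu^\dagger J_\mu)].
\]
Expanding the commutator gives
\[
\Tr(QJ_v^\dagger J_v)=-2\,\mathrm{Im}\braket{\psi|J_v^\dagger[J_v,A]|\psi}.
\]
We have $\sum_v\|J_v\psi\|^2=\langle n_1+n_2\rangle\le2$ and $\sum_v\|[J_v,A]\psi\|^2=R^2$. The Cauchy--Schwarz inequality yields $|\Tr(QG)|\le4\sqrt2R$. The mean of the left side of Eq.~\eqref{opineq} is thus at most $8\sqrt2R-\kappa R^2\le32/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
\emph{Upper bound.} A time slice of length $\delta$ consists of evolution under $\mathcal L=-ig[G,\cdot]+\kappa\sum_k\mathcal D[\sigma_k]$, followed by a $g$-independent instrument. The instrument contains the detected emission and the control, and cannot increase the QFI.

Consider one record, with unnormalized state $\rho$. For a Hermitian $A$, set $A_s=e^{(\delta-s)\mathcal L^\dagger}A$ and
\[
f(s)=2\Tr[\rho'(s)A_s]-\Tr[\rho(s)A_s^2].
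\]
We use $\partial_s\rho'=\mathcal L\rho'-i[G,\rho]$ and the identity
\[
\mathcal L^\dagger(A^2)-\{A,\mathcal L^\dagger A\}=\kappa\sum_k[\sigma_k,A]^\dagger[\sigma_k,A].
\]
They show that $\partial_sf$ is the trace of $\rho(s)$ times the left side of Eq.~\eqref{opineq} at $A_s$. By Lemma~\ref{lem} and Eq.~\eqref{var},
\[
f(\delta)\le\F(0)+(32\delta/\kappa)\Tr\rho .
\]
Taking the supremum over $A$, and summing over records and slices, gives $\F\le32T/\kappa$.

\emph{Lower bound.} Run the scheme for a time $t$ with the probe
\[
\tfrac14\big(\sqrt3\ket0+\ket1\big)\otimes\big(\ket0+\sqrt3\ket1\big).
\]
It has $a=b=3\sqrt3/16$ and $c=d=a/3$. As $M\to\infty$ through even values, the Lie product formula replaces the generator of Eq.~\eqref{sys} by its average with the exchanged generator. The convergence is locally uniform in complex $g$, so derivatives converge too. In the limit, $a=b$, $c=d$, $C=2\sqrt2\,a$, and
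\[
\dot a=-(2ig+\kappa)a+\tfrac\kappa2c,\qquad
\dot c=(2ig-\gamma)c+\tfrac\kappa2a .
\]

Expand $a(t)$ in powers of the off-diagonal terms. The derivative of the zeroth term has modulus $2te^{-\kappa t}a(0)$. Since $\gamma\ge\kappa$, the derivative of the $k$th term has modulus at most $2te^{-\kappa t}(\kappa t/2)^k/k!$ times $a(0)$ for even $k$, or times $c(0)$ for odd $k$. For $\kappa t\le2/5$ it follows that
\begin{align*}
|\partial_gC|^2&\ge\frac{27}8t^2e^{-2\kappa t}\Big(2-\cosh\frac{\kappa t}2-\frac13\sinh\frac{\kappa t}2\Big)^2\\
&>1.26\,t^2 .
\end{align*}
A finite $M$ therefore gives $\F\ge5t^2/4$. If $\kappa T>2/5$, split $T$ into $\lceil5\kappa T/2\rceil$ equal runs. Each lasts between $1/(5\kappa)$ and $2/(5\kappa)$, so together they give $\F\ge T/(4\kappa)$.
\end{proof}

\subsection{Hybrid control with separate detection}

We now remove the beam splitter. A click then leaves the emitting qubit unentangled, and only the coupling can entangle the qubits again. This takes a time of order $1/|g|$, during which a second emission can destroy the stored phase.

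\begin{theorem}\label{t3}
Let $\Gamma=\kappa+\gamma^2/(\gamma+|g|)$. For $0\le\eta\le1$ and all $g,T$,
\begin{equation}
\min\Big\{\frac{T^2}3,\frac T{120\Gamma}\Big\}\le\F_{\rm sep}\le\min\Big\{4T^2,\frac{320T}\Gamma\Big\}.
\end{equation}
\end{theorem}

In particular, no choice of local feedback and local Hamiltonians in the setting of Ref.~\cite{Tian} reaches the HL. The gain of Theorem~\ref{t1} over all such schemes grows without bound with $T$.

The proof uses the exterior product, with $\|\psi\wedge\phi\|^2=\|\psi\|^2\|\phi\|^2-|\langle\psi|\phi\rangle|^2$. Its contraction is a known tool for studying purification of quantum trajectories~\cite{BFPP}.

\begin{proof}[Proof of the upper bound]
We show that
\begin{equation}\label{sepgoal}
\F_{\rm sep}\le288(\gamma+|g|)T/\gamma^2 .
\end{equation}
Together with $\kappa\F_{\rm sep}\le32T$, this gives $\Gamma\F_{\rm sep}\le320T$. A controller may ignore information. We can therefore assume $\eta=1$, a pure probe, and one product Kraus operator for each instrument outcome. Sums over records $r$ include integrals over click times.

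\emph{Step 1: reduction to a lifetime.} For orthonormal $\phi_1,\phi_2$ and a protocol with Kraus operators $K_r(t)$, put
\[
\xi_r(t)=K_r(t)\phi_1\wedge K_r(t)\phi_2,\qquad w(t)=\sum_r\|\xi_r(t)\| .
\]
Whenever $\sum_rK_r^\dagger K_r\le I$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{contr}
\sum_r\|K_r\phi_1\wedge K_r\phi_2\|\le1 .
\end{equation}
By homogeneity, no instrument increases $w$. Let $\Lambda\le T$ be the supremum of $\int_0^Tw\,dt$ over all pairs and all protocols of this class.

Let $\psi_r$ be the unnormalized probe state, with $p_r=\|\psi_r\|^2$ and $\chi_r=\partial_g\psi_r$. Let $\chi_r^\perp$ be the part of $\chi_r$ orthogonal to $\psi_r$. Then
\[
\F=\sum_{r:\,p_r>0}\left[(\partial_gp_r)^2/p_r+4\|\chi_r^\perp\|^2\right].
\]
Only the coupling can increase $\F$. During a time $\delta$ it preserves $p_r$ and $\partial_gp_r$, and raises $\|\chi_r^\perp\|$ by at most $\delta\|\psi_r\|$. Hence $\F(T)\le8\int_0^T\sum_r\|\psi_r\wedge\chi_r\|\,dt$.

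By Duhamel's formula, $\psi\wedge\chi$ at time $t$ is the integral over $s\le t$ of $\psi(s)\wedge(-iG\psi(s))$, propagated from $s$ to $t$. These source terms have total norm at most one at each $s$. Therefore
\begin{equation}\label{FL}
\F(T)\le8\Lambda T .
\end{equation}

\emph{Step 2: loss after a click.} A click on qubit 1 makes $\xi$ a multiple of $\ket{00}\wedge\ket{01}$. Normalize it and restart the clock. For any later $\xi$, let $B_0$ and $B_1$ be its components along $\ket{00}\wedge\ket{10}$ and $\ket{01}\wedge\ket{11}$. Let $\Pi$ project onto these two directions.

The no-click damping of qubit 2 lowers $\|\xi\|$, and clicks on qubit 2 create new branches. Their net contribution to $\dot w$ is
\[
-\gamma\frac{\|\xi\|^2+|B_1|^2-|B_0|^2}{2\|\xi\|}+\gamma|B_1|
\le-\frac\gamma2\|\xi\|+\frac{\sqrt5\,\gamma}2\|\Pi\xi\| .
\]
By Eq.~\eqref{contr}, qubit 1 and the controls contribute nothing positive. The coupling preserves the norm.

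Let $K_r^0$ be the Kraus operators of the same protocol with $g$ set to zero. They are tensor products, so they map $\ket0\otimes\mathbb C^2$ into a subspace $\ket v\otimes\mathbb C^2$. Thus the corresponding wedge satisfies $\Pi\xi_r^0=0$. Moreover,
\[
\xi_r-\xi_r^0=(K_r-K_r^0)\phi_1\wedge K_r\phi_2+K_r^0\phi_1\wedge(K_r-K_r^0)\phi_2 .
\]
Equation~\eqref{duh} and the Cauchy--Schwarz inequality give $\sum_r\|\Pi\xi_r\|\le2|g|t$. Integrating the inequality for $\dot w$,
\[
w(t)\le e^{-\gamma t/2}+\tfrac{\sqrt5}2\gamma|g|t^2\le1-\frac{\gamma t}2+\frac{\gamma(\gamma+9|g|)t^2}8 .
\]
At $t_0=2/(\gamma+9|g|)$ this gives $w(t_0)\le1-\gamma t_0/4$. A click on qubit 2 is treated symmetrically.

\emph{Step 3: renewal.} On the exterior square, the total excitation number is at least one. The weight of records with no click therefore decays at rate at least $\gamma/2$, and contributes at most $2/\gamma$ to $\int w\,dt$. By Eq.~\eqref{contr}, the total weight just after the first click is at most one. Step 2 now gives
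\[
\Lambda\le2/\gamma+t_0+(1-\gamma t_0/4)\Lambda .
\]
Hence $\Lambda\le(8\gamma+36|g|)/\gamma^2$, and Eq.~\eqref{FL} implies Eq.~\eqref{sepgoal}.
\end{proof}

\begin{proof}[Proof of the lower bound]
It suffices to obtain $\F\ge t^2/3$ with a product probe and local readout for every $t\le1/(20\Gamma)$. A longer $T$ can then be split into equal runs of length at least $1/(40\Gamma)$.

If $|g|<16\gamma$, then $\gamma t<1$. The uncontrolled probe $\ket0\ket+$, read out on qubit 2, gives $4t^2e^{-\gamma t}>t^2$.

If $|g|\ge16\gamma$, prepare $\ket{++}$ in the code $\mathrm{span}\{\Phi,\Psi\}$ of Ref.~\cite{AWM}. Apply the echo $X_1X_2$ throughout, and let its period tend to zero. In this limit the evolution between emissions is $e^{-\gamma s/2}e^{-igGs}$. Emissions then form a Poisson process of rate $\gamma$, whatever the state.

A click transfers the logical qubit to the other physical qubit. For example,
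\[
\sigma_1(z_0\ket\Phi+z_1\ket\Psi)=\ket0(z_0\ket1+z_1\ket0)/\sqrt2 .
\]
Single-qubit gates and one CNOT restore the encoding. We realize the CNOT with local gates and the coupling acting for $t_g=\pi/(4|g|)$, ignoring clicks meanwhile. As usual in local estimation, $t_g$ is tuned to the working point and held fixed when differentiating. Note that $\gamma t_g\le1/20$ and $\kappa+\gamma^2t_g\le\Gamma$.

Call a history bad if it contains an undetected emission, two emissions within $t_g$, or an emission in the final $t_g$. Its probability is
\[
P\le\kappa t+\gamma^2t\,t_g+\gamma t_g\le1/10 .
\]
A good history ends in $(e^{-igh}\ket\Phi+e^{igh}\ket\Psi)/\sqrt2$, where $h$ is the recorded time spent outside CNOTs. We measure the observable~\eqref{Op}, with $\theta$ chosen from $h$ to give the steepest positive slope.

Split the derivative of the purified final state into the parts generated during and outside CNOTs. A CNOT is running at any given time with probability at most $\gamma t_g$. By Duhamel's formula, the first part has norm at most $t\sqrt{\gamma t_g}$, and the second has norm at most $t$. On good histories, the second part contributes $2h$ times their probability to the slope. Applying the Cauchy--Schwarz inequality to all other contributions gives
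\[
\partial_g\langle y\rangle\ge2t\left(1-P-\gamma t_g-\sqrt P-\sqrt{\gamma t_g}\right)>0.6\,t .
\]
Equation~\eqref{slope} gives $\F>t^2/3$. The inequality is strict, so it also holds for a sufficiently short echo period.
\end{proof}

\section{Bayesian Parameter Recovery Protocol}\label{s4}

The QFI is a local quantity, so we also show how to recover $g$ from an interval $[0,g_{\max}]$. Theorem~\ref{t1} supplies the exact likelihood
\[
P(y|g)=\tfrac12\left[1+yV\cos(2gt+\theta)\right],
\]
with pulses that do not depend on $g$. No pulse optimization between batches is needed, and the standard multiscale method of Refs.~\cite{Higgins,KLY} applies.

\subsection{Measurement rules}

For $j=0,\dots,m$, use runs of length $t_j=2^j/g_{\max}$, with enough pulses that $V\ge0.9$. In batch $j$, perform $N_j=16(m-j+1)$ runs at each of $\theta=0$ and $\theta=\pi/2$. The two sample means estimate $2gt_j$ modulo $2\pi$. They thus define candidates for $g$ spaced by $\pi/t_j$. Starting from $\hat g_{-1}=g_{\max}/2$, let $\hat g_j$ be the candidate nearest to $\hat g_{j-1}$. The total sensing time is $T\le128\,t_m$.

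\subsection{Performance analysis}

Call batch $j$ successful if both sample means have error below $1/2$. By Hoeffding's inequality, it fails with probability at most $4e^{-N_j/8}$. On success the phase error is below $\pi/3$, because $1/\sqrt2<0.9\sin(\pi/3)$.

If batches $0,\dots,j$ all succeed, induction gives $|\hat g_j-g|<\pi/(6t_j)$. Batch $i$ never moves the estimate by more than $\pi/(2t_i)$. A first failure in batch $j$ therefore leaves a final error of at most $4\pi/(3t_j)$. For every $g$ in the interval,
\begin{align}
\mathbb E(\hat g_m-g)^2&\le\Big(\frac\pi{6t_m}\Big)^2+\sum_{j=0}^m4e^{-N_j/8}\Big(\frac{4\pi}{3t_j}\Big)^2\nonumber\\
&\le\frac{21}{t_m^2}=O(T^{-2}).
\end{align}
The posterior mean minimizes the Bayesian mean square error, so it obeys the same bound for any prior on the interval.

In contrast, Theorems~\ref{t2} and~\ref{t3} bound the Fisher information linearly in $T$, uniformly on the interval. Fix a smooth prior that vanishes at the endpoints and has finite Fisher information. The van Trees inequality~\cite{GL} then gives a mean square error of order at least $1/T$ for every ancilla-free protocol with $\eta<1$. The same holds for every local protocol with separate detection.

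\section{Conclusion}\label{s5}

We have determined the precision with which hybrid control can estimate the ZZ coupling of two decaying qubits. With perfect joint detection, single-qubit pulses reach the noiseless QFI $4T^2$. With imperfect detection, the best QFI without quantum memory is of order $\min\{T^2,T/\kappa\}$, and single-qubit pulses attain this order. With separate detection and local control, $\kappa$ is replaced by $\kappa+\gamma^2/(\gamma+|g|)$, so the HL is lost even for perfect detectors.

The numerical constants in Theorems~\ref{t2} and~\ref{t3} are not sharp. Our analysis also assumes instantaneous pulses, no feedback delay and indistinguishable photons. Finding the exact constants and including these imperfections remain open problems.

\end{document}
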